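\documentclass[runningheads,12pt]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\scw}{scw}

\begin{document}

\title{Tree Decompositions of Small Width and Small Load for Graphs with Bounded Gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tree Decompositions of Small Width and Small Load}
\institute{}
\maketitle

\begin{abstract}
In this paper, we show that a positive rank divisor of degree $k$ can be turned, in polynomial time, into a tree decomposition of width at most $k$ that is at the same time a tree-cut decomposition of screewidth at most $\binom{k+1}{2}$. This strengthens a theorem of Bodlaender, van Dobben de Bruyn, Gijswijt and Smit. The quadratic bound is optimal up to a constant factor. In particular, screewidth can exceed divisorial gonality, which answers a question of Cenek et al. We also treat stable divisorial gonality, and show that screewidth is at most quadratic in the scramble number.
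\end{abstract}

\section{Introduction}
\label{section:introduction}

In this paper, we study how much tree structure can be extracted from a divisor of positive rank. Such a divisor is known to yield a tree of small vertex separators. We show that the tree can be chosen so that it also consists of small edge cuts, at no cost in the size of the separators.

Tree decompositions and treewidth~\cite{RS2} describe how a graph can be taken apart along sets of vertices. Tree-cut decompositions~\cite{Wollan} do the same for sets of edges. Here every vertex is placed at one node of a tree, and every edge is routed along the tree path between its ends. We use the term \emph{load} for the largest number of vertices and edges that occupy one node or one link of the tree. The least possible load is the \emph{screewidth} $\scw(G)$ of Cenek et al.~\cite{Cenek}. Already for simple graphs, it is not bounded by any function of the treewidth $\tw(G)$.

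Divisorial gonality comes from the divisor theory of graphs of Baker and Norine~\cite{Baker,BakerNorine}. A configuration of chips on the vertices has \emph{positive rank} if chip firing can bring a chip to any prescribed vertex, and the \emph{divisorial gonality} $\dgon(G)$ is the least number of chips in such a configuration.

Van Dobben de Bruyn and Gijswijt~\cite{DG} proved that $\tw(G)\leq\dgon(G)$. Bodlaender, van Dobben de Bruyn, Gijswijt and Smit~\cite{BDGS} made this algorithmic: from a positive rank effective divisor of degree $k$, they obtain a tree decomposition of width at most $k$ in polynomial time. Later, Harp, Jackson, Jensen and Speeter~\cite{Harp} introduced the scramble number $\sn(G)$ and proved $\tw(G)\leq\sn(G)\leq\dgon(G)$. Cenek et al.~\cite{Cenek} showed that $\sn(G)\leq\scw(G)$, and raised the question whether $\scw(G)\leq\dgon(G)$ for every graph; see also~\cite{Platonic,Connor}. They constructed a tree-cut decomposition of load at most $k$ in the special case that the supports of the effective divisors equivalent to the given one partition the vertex set. For general graphs, we are not aware of any earlier upper bound on screewidth in terms of divisorial gonality or scramble number.

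Our main result (Theorem~\ref{thm:main}) has the same input as the theorem of~\cite{BDGS}, and a stronger output. In polynomial time, we find a tree decomposition of width at most $k$, and place every vertex at one of the nodes whose bag contains it, so that the load is at most $\binom{k+1}{2}$. The width cannot be lowered, because of complete graphs. The load cannot be lowered below $\lfloor (k+1)/3\rfloor^2$, even if the width is unrestricted (Theorem~\ref{thm:lower}). So the question of Cenek et al.\ has a negative answer, and the largest screewidth of a graph of divisorial gonality at most $k$ is $\Theta(k^2)$.

If one gives up the bound on the width, the divisor is not needed: load at most $2\sn(G)(\sn(G)+1)$ can be achieved in polynomial time from $G$ alone (Theorem~\ref{thm:scramble}). As a consequence, orientation and domination problems that are hard for treewidth, but were shown in~\cite{BCW} to be fixed parameter tractable for stable gonality, are also fixed parameter tractable for divisorial gonality.

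Section~\ref{section:preliminaries} collects definitions and two standard facts on chip firing. The main construction is in Section~\ref{section:construction}. In Section~\ref{section:example}, we carry it out on a family of examples, which also gives the lower bound. Section~\ref{section:other} deals with stable divisorial gonality, stable gonality and the scramble number.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Graphs}

Throughout, $G=(V,E)$ is a finite connected graph on $n$ vertices, with parallel edges allowed and without loops. For disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges between $A$ and $B$, and put $d(A)=e(A,V\setminus A)$. We write $e(v,B)$ for $e(\{v\},B)$. The set of vertices outside $A$ with a neighbour in $A$ is $N(A)$. A nonempty set $A$ is \emph{connected} if $G[A]$ is, and the \emph{components} of $A$ are the vertex sets of the components of $G[A]$. For $f\in\ZZ^V$ we put $f(A)=\sum_{v\in A}f(v)$. The Laplacian $Q$ acts by
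\[
(Qf)(u)=\sum_{uv\in E}\bigl(f(u)-f(v)\bigr).
\]

\subsection{Divisors and gonality}

A \emph{divisor} is a vector $D\in\ZZ^V$, and its \emph{degree} is $D(V)$. It is \emph{effective} if $D\geq0$, in which case we say that $v$ holds $D(v)$ chips, and write $\supp(D)$ for the set of vertices holding a chip. The divisors $D-Qf$ with $f\in\ZZ^V$ are \emph{equivalent} to $D$; they all have the same degree. An effective divisor has \emph{positive rank} if every vertex holds a chip in some equivalent effective divisor. The least degree of such a divisor is $\dgon(G)$.

Let $D$ be effective. A \emph{$D$-flap} is a component of $V\setminus\supp(D)$. A set $A\subseteq V$ is \emph{$D$-closed} if every edge between $A$ and $V\setminus A$ has an end in $\supp(D)$. Equivalently, $A$ is a union of $D$-flaps and vertices of $\supp(D)$. Unions, intersections and differences of $D$-closed sets are $D$-closed.

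We say that $B\subseteq V$ is \emph{enclosed} by $D$ if $e(u,B)\leq D(u)$ for all $u\notin B$. In that case $V\setminus B$ can be \emph{fired}: one chip moves into $B$ along every edge entering $B$. The result is the effective divisor $D^B=D-Q\one_{V\setminus B}$, and
\begin{equation}\label{eq:fire}
D^B(v)=D(v)+e(v,V\setminus B)\qquad\text{for } v\in B.
\end{equation}

The next two lemmas are standard (compare~\cite[Section 2]{BDGS}). We include the short proofs.

\begin{lemma}\label{lem:burn}
Let $D$ be an effective divisor.
\begin{itemize}
\item[\textup{(i)}] If $B$ is enclosed by $D$, then $e(A,B)\leq D(A)$ for all $A\subseteq V\setminus B$. In particular, $N(B)\subseteq\supp(D)$ and $B$ is $D$-closed.
\item[\textup{(ii)}] If $D$ has positive rank and $D(q)=0$, then an enclosed set $B$ with $q\in B\neq V$ can be found in polynomial time.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definition. For (ii), we use Dhar's burning algorithm~\cite{Dhar}: start with $B=\{q\}$, and add vertices $u\notin B$ with $e(u,B)>D(u)$ as long as there are any. The final set is enclosed. To see that it is not $V$, take an effective divisor $D'=D-Qf$ with $D'(q)\geq1$, and let $U$ be the set on which $f$ is maximal. For $u\in U$ we have $0\leq D'(u)\leq D(u)-e(u,V\setminus U)$. Hence $q\notin U$, and by induction no vertex of $U$ is ever added to $B$.
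\qed
\end{proof}

\begin{lemma}\label{lem:slope}
Let $D$ and $D-Qf$ be effective divisors of degree $k$, and suppose that $f$ vanishes at some vertex. Then $f(v)\leq k(n-1)$ for all $v\in V$.
\end{lemma}
\begin{proof}
Let $uv$ be an edge with $f(u)>f(v)$, and let $U=\{x: f(x)\geq f(u)\}$. The number $(Qf)(U)$ is the sum of the positive terms $f(x)-f(y)$ over the edges $xy$ with $x\in U$ and $y\notin U$. So $f(u)-f(v)\leq (Qf)(U)\leq D(U)\leq k$. The claim follows since $G$ is connected.
\qed
\end{proof}

\subsection{Tree decompositions and their load}

The vertices and edges of a tree $T$ are called \emph{nodes} and \emph{links}. A \emph{tree decomposition} of $G$ assigns a \emph{bag} $X_t\subseteq V$ to each node $t$ of a tree, so that the two ends of each edge share a bag, and the nodes whose bags contain a given vertex form a nonempty subtree. Its \emph{width} is one less than the size of a largest bag, and $\tw(G)$ is the least possible width.

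We will use the usual way of \emph{gluing} decompositions. Suppose that there is no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$, and that we have tree decompositions of $G[V_1]$ and $G[V_2]$, each with a bag containing $V_1\cap V_2$. Joining the nodes of these two bags by a link gives a tree decomposition of $G[V_1\cup V_2]$.

\begin{definition}
A \emph{placement} of $G$ is a tree $T$ with a map $h:V\to V(T)$. The \emph{route} of an edge $uv$ is the path in $T$ from $h(u)$ to $h(v)$. The \emph{load} of a link is the number of edges whose route contains it. The \emph{load} of a node $t$ is $|h^{-1}(t)|$ plus the number of edges whose route has $t$ as an interior node. The \emph{load} of the placement is the maximum load of a node or link.

An \emph{anchored tree decomposition} is a tree decomposition together with a placement $h$ on the same tree, such that $v\in X_{h(v)}$ for all $v\in V$.
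\end{definition}

The sets $h^{-1}(t)$ of a placement form a tree-cut decomposition, and the load is its width in the sense of~\cite{Cenek}. Thus $\scw(G)$ is the minimum load of a placement of $G$.

\section{Construction of an anchored tree decomposition}
\label{section:construction}

As in~\cite{BDGS}, we repeatedly fire chips towards the part of the graph that has not been reached yet, and branch when this part falls apart. There are two new difficulties. First, the enclosed sets belonging to different branches may overlap, whereas each vertex can be placed in only one branch. Second, a vertex holding a single chip may have many edges, so the number of edges leaving a branch could grow at every step.

The following lemma handles both. Parts (a) and (c) bound the number of edges cut in one step. Part (b) will ensure that every earlier step that still matters has left a chip behind. The proof is a local search; its first move is a known way of uncrossing cuts, compare~\cite{BVZ,ST}.

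\begin{lemma}\label{lem:split}
Let $D$ be a positive rank effective divisor of degree $k$, and let $R$ be $D$-closed. In time polynomial in $k$ and the size of $G$, we can partition $R$ into a possibly empty set $Z\subseteq\supp(D)$ and nonempty $D$-closed sets $R_1,\ldots,R_p$ \textup{(}$p\geq0$\textup{)}, and find enclosed sets $B_i$ with $R_i\subseteq B_i\neq V$, such that for every $i$:
\begin{itemize}
\item[\textup{(a)}] $e(R_i,R\setminus R_i)\leq D(R\setminus R_i)$;
\item[\textup{(b)}] every component of $R\setminus R_i$ that has a neighbour in $R_i$ contains a vertex outside $B_i$;
\item[\textup{(c)}] if $D(R_i)=0$, then $e(R_i,R_j)=0$ for all $j\neq i$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:burn}(ii) to each $q\in R\setminus\supp(D)$, and call the resulting sets $B_1,\ldots,B_p$. Put
\[
Z=R\setminus(B_1\cup\cdots\cup B_p),\qquad R_i=(R\cap B_i)\setminus(B_1\cup\cdots\cup B_{i-1}).
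\]
Then $Z\subseteq\supp(D)$, and each $R_i$ is a $D$-closed subset of $B_i$. Empty sets $R_i$ are allowed during the proof and discarded at the end. Call an edge of $G[R]$ \emph{cut} if its ends lie in different sets among $Z,R_1,\ldots,R_p$. Initially, every cut edge leaves some $B_i$. Since $d(B_i)\leq k$, at most $kn$ edges are cut.

Let $S\subseteq(R\cap B_i)\setminus R_i$ be $D$-closed. To \emph{transfer} $S$ to $R_i$ is to add it to $R_i$ and remove it from the other sets. This does not change $Z$, and afterwards each $R_j$ is still a $D$-closed subset of $B_j$. The edges between $S$ and $R_i$ cease to be cut, and only edges between $S$ and $R\setminus(R_i\cup S)$ can become cut. We show that if one of (a)--(c) fails, then some transfer reduces the number of cut edges.

Suppose that (a) fails for $i$. Take $S=(R\cap B_i)\setminus R_i$, so that $R\setminus(R_i\cup S)=R\setminus B_i$. By Lemma~\ref{lem:burn}(i),
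\begin{align*}
e(R_i,S)+e(R_i,R\setminus B_i)&>D(R\setminus R_i)\geq D(R\setminus B_i)\\
&\geq e(S,R\setminus B_i)+e(R_i,R\setminus B_i).
\end{align*}
Hence $e(R_i,S)>e(S,R\setminus B_i)$, and transferring $S$ to $R_i$ is an improvement.

Suppose that (b) fails for $i$, and let $S\subseteq B_i$ be a component of $R\setminus R_i$ with a neighbour in $R_i$. Every edge leaving $S$ also leaves the $D$-closed set $R\setminus R_i$, so $S$ is $D$-closed. There is no edge between $S$ and $R\setminus(R_i\cup S)$, so transferring $S$ to $R_i$ is an improvement.

Suppose that (c) fails, say $D(R_j)=0$ and $v\in R_j$ has a neighbour in $R_i$, where $i\neq j$. As $v$ holds no chip and has a neighbour in $B_i$, we have $v\in B_i$. Let $S$ be the $D$-flap containing $v$. Then $S\subseteq R_j\cap B_i$, because this set is $D$-closed. All vertices of $N(S)$ hold a chip, so none of them is in $R_j$. Thus all edges between $S$ and $R\setminus S$ are already cut, and transferring $S$ to $R_i$ is an improvement.

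In each case $S$ is found in polynomial time, and there are at most $kn$ transfers.
\qed
\end{proof}

\paragraph{Construction of the tree.}
Let $D_0$ be a positive rank effective divisor of degree $k$. A \emph{position} is a pair $(R,D)$, where $D$ is an effective divisor equivalent to $D_0$ and $R$ is a nonempty $D$-closed set. We grow a rooted tree $T$ with a position $(R_t,D_t)$ at every node $t$, starting with $(V,D_0)$ at the root. A node $t$ is processed as follows.
\begin{itemize}
\item[I.] Apply Lemma~\ref{lem:split} to $D_t$ and $R_t$, obtaining $Z$, $R_1,\ldots,R_p$ and $B_1,\ldots,B_p$.
\item[II.] Put $Z_t=Z$, and set $h(v)=t$ for all $v\in Z_t$.
\item[III.] For $i=1,\ldots,p$, give $t$ a child $c$ with $B_c=B_i$, $R_c=R_i$ and $D_c=D_t^{B_i}$.
\end{itemize}
The pair $(R_c,D_c)$ is again a position. Indeed, consider an edge $uv$ with $v\in R_c$ and $u\notin R_c$. If $u\notin B_c$, then $v$ receives a chip by~\eqref{eq:fire}. If $u\in B_c$, then neither end loses a chip, and one of them holds a chip of $D_t$.

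\begin{lemma}\label{lem:size}
The construction terminates, and $T$ has at most $kn^3+1$ nodes.
\end{lemma}
\begin{proof}
Let $t_0,\ldots,t_s$ be a path starting at the root, and put $f=\sum_{j=1}^s\one_{V\setminus B_{t_j}}$. Then $D_{t_s}=D_0-Qf$, and $f$ vanishes on the nonempty set $R_{t_s}$. Each $B_{t_j}$ differs from $V$, so $s\leq f(V)\leq kn^2$ by Lemma~\ref{lem:slope}. The sets $R_t$ at a given depth are nonempty and pairwise disjoint, so there are at most $n$ nodes at each depth.
\qed
\end{proof}

It follows that $h$ is defined on all of $V$, and that $R_t$ is the set of vertices placed at $t$ or at a descendant of $t$. The next lemma shows that the number of edges leaving $R_t$ does not grow with the depth of $t$.

\begin{lemma}\label{lem:boundary}
Let $t$ be a node of $T$ and let $r=D_t(R_t)$. For every $A\subseteq R_t$,
\[
e(A,V\setminus R_t)\leq\binom{k+1}{2}-\binom{r+1}{2}+D_t(A).
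\]
\end{lemma}
\begin{proof}
Let $t_0,\ldots,t_s=t$ be the path from the root to $t$. In this proof, we write $R_j$, $D_j$, $B_j$ for $R_{t_j}$, $D_{t_j}$, $B_{t_j}$. Let $L_0=V$ and $L_j=B_1\cap\cdots\cap B_j$. This is the set of vertices that have not been fired in the first $j$ steps, and it contains $R_j$. By~\eqref{eq:fire}, every $v\in L_j$ satisfies
\begin{equation}\label{eq:unfired}
D_j(v)=D_0(v)+\sum_{i=1}^j e(v,V\setminus B_i)\geq e(v,V\setminus L_j).
\end{equation}
In particular, $e(A,V\setminus L_s)\leq D_s(A)$. It remains to count the edges between $R_s$ and $L_s\setminus R_s$.

The sets $P_j=R_{j-1}\setminus R_j$ for $j=1,\ldots,s$ partition $V\setminus R_s$. Call $j$ \emph{active} if some vertex of $P_j\cap L_s$ has a neighbour in $R_s$. We claim that
\begin{equation}\label{eq:active}
D_\ell(P_j)\geq1\qquad\text{whenever $j$ is active and } j\leq\ell\leq s.
\end{equation}
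To see this, take a vertex of $P_j\cap L_s$ with a neighbour in $R_s$, and let $K$ be the component of $P_j$ containing it. Since $R_s\subseteq R_j$, Lemma~\ref{lem:split}(b) shows that $K$ contains a vertex outside $B_j$, and hence outside $L_\ell$. It also contains a vertex of $L_s\subseteq L_\ell$. As $K$ is connected, some vertex of $K\cap L_\ell$ has a neighbour outside $L_\ell$. By~\eqref{eq:unfired}, this vertex holds a chip of $D_\ell$, which proves~\eqref{eq:active}.

Let $j_1<\cdots<j_a$ be the active indices, and consider $j=j_b$. By~\eqref{eq:active}, each of $P_{j_1},\ldots,P_{j_{b-1}}$ holds a chip of $D_{j-1}$. So Lemma~\ref{lem:split}(a) gives
\[
e(R_s,P_j)\leq e(R_j,P_j)\leq D_{j-1}(P_j)\leq k-b+1.
\]
Moreover, \eqref{eq:active} with $\ell=s$ gives $r\leq k-a$. Every edge between $R_s$ and $L_s\setminus R_s$ ends in some $P_j$ with $j$ active. Therefore
\[
e(R_s,L_s\setminus R_s)\leq\sum_{b=1}^a(k-b+1)\leq\sum_{i=r+1}^k i=\binom{k+1}{2}-\binom{r+1}{2},
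\]
and the lemma follows.
\qed
\end{proof}

\begin{lemma}\label{lem:load}
The placement $(T,h)$ has load at most $\binom{k+1}{2}$.
\end{lemma}
\begin{proof}
Let $t$ be a node and let $r=D_t(R_t)$. If $t$ is not the root, the link to its parent has load $d(R_t)$. This is at most $\binom{k+1}{2}$ by Lemma~\ref{lem:boundary} with $A=R_t$, since $r\leq\binom{r+1}{2}$.

Now let $A=R_t\setminus Z_t$, and let $\mu$ be the number of edges joining the sets $R_c$ and $R_{c'}$ of two different children of $t$. The load of $t$ is $|Z_t|+e(A,V\setminus R_t)+\mu$. By Lemma~\ref{lem:split}(c), only children with $D_t(R_c)\geq1$ contribute to $\mu$. There are at most $r$ of them, and each has $e(R_c,R_t\setminus R_c)\leq r-1$ by Lemma~\ref{lem:split}(a). Every edge is counted from both sides, so $\mu\leq\binom r2$. Finally, $|Z_t|\leq D_t(Z_t)=r-D_t(A)$. By Lemma~\ref{lem:boundary}, the load of $t$ is at most
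\[
r+\binom{k+1}{2}-\binom{r+1}{2}+\binom r2=\binom{k+1}{2},
\]
as required.
\qed
\end{proof}

We still have to supply the bags. Along each link we move the chips of one fired vertex at a time, which is the device used in step III of the search strategy in~\cite{BDGS}.

\begin{lemma}\label{lem:bags}
In polynomial time, we can subdivide the links of $T$ and assign bags to all nodes, so as to obtain a tree decomposition of $G$ of width at most $k$ in which $v\in X_{h(v)}$ for all $v\in V$.
\end{lemma}
\begin{proof}
For a node $t$ of $T$, put
\[
W_t=R_t\setminus\supp(D_t),\qquad X_t=(R_t\setminus W_t)\cup N(W_t).
\]
Since $R_t$ is $D_t$-closed, $W_t$ is a union of $D_t$-flaps. Hence $Z_t\subseteq X_t\subseteq\supp(D_t)$. In particular, $|X_t|\leq k$ and $v\in X_{h(v)}$ for all $v$.

Let $c$ be a child of $t$ and put $W'_c=W_t\cap R_c$. The sets $W'_c$ are unions of $D_t$-flaps, and they partition $W_t$ as $c$ runs over the children of $t$. Let
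\[
Y_0=(R_c\setminus W'_c)\cup N(W'_c)\subseteq X_t,
\]
and let $u_1,\ldots,u_p$ be the vertices of $Y_0\setminus B_c$, where possibly $p=0$. For $j=1,\ldots,p$, define
\[
Y_j=\bigl(Y_0\setminus\{u_1,\ldots,u_{j-1}\}\bigr)\cup\bigl(N(\{u_1,\ldots,u_j\})\cap W'_c\bigr).
\]
We subdivide the link from $t$ to $c$ by nodes with bags $Y_0,\ldots,Y_p$, in this order. We have $|Y_0|\leq k$. As $B_c$ is enclosed by $D_t$ and contains $W'_c$, the vertex $u_i$ has at most $D_t(u_i)$ neighbours in $W'_c$. Using also $Y_0\subseteq\supp(D_t)$, we find for $j\geq1$ that
\[
|Y_j|\leq D_t(B_c)+1+\sum_{i>j}D_t(u_i)+\sum_{i\leq j}D_t(u_i)\leq k+1.
\]

Put $M=N(\{u_1,\ldots,u_p\})\cap W'_c$. This is the set of vertices of $W'_c$ with a neighbour outside $B_c$. So~\eqref{eq:fire} gives $W_c=W'_c\setminus M$, and we have $N(W_c)\subseteq B_c$. Since also $N(W_c)\subseteq N(W'_c)\cup M$ and $R_c\setminus W_c=(R_c\setminus W'_c)\cup M$, it follows that
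\begin{equation}\label{eq:lastbag}
X_c\subseteq(Y_0\cap B_c)\cup M\subseteq Y_p.
\end{equation}
The bags $Y_0,\ldots,Y_p$ form a tree decomposition of $G[Y_0\cup M]$. Indeed, every vertex occurs in consecutive bags. An edge inside $Y_0$ is covered by $Y_0$, an edge from $u_j$ to $M$ is covered by $Y_j$, and all other edges are covered by $Y_p$.

We now show, by induction from the leaves, that the bags at and below a node $t$ of $T$ form a tree decomposition of $G[X_t\cup W_t]$. Let $c$ be a child of $t$. By~\eqref{eq:lastbag}, the sets $X_c\cup W_c$ and $Y_0\cup M$ intersect exactly in $X_c\subseteq Y_p$, and we have $N(W_c)\subseteq X_c$. So gluing the decomposition below $c$ to the path $Y_0,\ldots,Y_p$ gives a tree decomposition of $G[Y_0\cup W'_c]$. The sets $W'_c$ partition $W_t$, and $N(W'_c)\subseteq Y_0\subseteq X_t$ for each child $c$. Hence these decompositions can be glued, one after the other, to the single bag $X_t$. This completes the induction, including the case of a leaf, where $W_t=\emptyset$. At the root, $X_t\cup W_t=V$.
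\qed
\end{proof}

\begin{theorem}\label{thm:main}
Given a graph $G$ and a positive rank effective divisor of degree $k$, one can compute in polynomial time an anchored tree decomposition of $G$ of width at most $k$ and load at most $\binom{k+1}{2}$. In particular,
\[
\scw(G)\leq\binom{\dgon(G)+1}{2}.
\]
\end{theorem}
\begin{proof}
If $k\geq n$, take a single node with bag $V$. Otherwise, the construction runs in polynomial time by Lemmas~\ref{lem:split} and~\ref{lem:size}, and Lemma~\ref{lem:bags} provides the bags. No vertex is placed at a subdivision node, so each new node and link has the same load as the link that was subdivided. The bound on the load thus follows from Lemma~\ref{lem:load}.
\qed
\end{proof}

\section{An example}
\label{section:example}

For $m\geq2$, we define a graph $G_m$. It has a vertex $z$ and $2m$ further sets
\[
A_i=\{x_i,y_{i,1},\ldots,y_{i,m-1}\}\qquad(i=1,\ldots,2m)
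\]
of $m$ vertices each. There is one edge between any two of $x_1,\ldots,x_{2m}$, one edge from $z$ to each $y_{i,j}$, and there are $2m^2$ parallel edges between $x_i$ and each $y_{i,j}$. Writing divisors as formal sums, let
\[
D_0=(m-1)z+x_1+\cdots+x_{2m}.
\]
This divisor has degree $3m-1$. It encloses every $A_i$, and firing the complement of $A_i$ leaves a chip on each vertex of $A_i$. So $D_0$ has positive rank.

Let us run the construction on the nine-vertex graph $G_2$, writing $y_i$ for $y_{i,1}$. Burning from $y_i$ gives the set $A_i=\{x_i,y_i\}$. These sets are disjoint and no transfer is needed. So $z$ is placed at the root, which has four children with positions $(A_i,\,4x_i+y_i)$. All four are leaves. From the root to the $i$-th leaf, the bags are
\[
\{z,x_1,x_2,x_3,x_4\},\quad\{z,x_i\},\quad\{z,x_i,y_i\},\quad\{x_i,y_i\}.
\]
The width is $4$. The load is $7$, since the six edges $x_ix_j$ pass through the root. This is more than the five chips we started with, and the next theorem shows that an excess cannot be avoided.

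\begin{theorem}\label{thm:lower}
For all $m\geq2$, we have $\dgon(G_m)\leq3m-1$ and $\scw(G_m)\geq m^2$. Moreover, $\dgon(G_2)\leq5<6\leq\scw(G_2)$.
\end{theorem}
\begin{proof}
The bounds on the gonality were shown above. Consider a placement $(T,h)$ of $G_m$. We may assume that its load is less than $2m^2$. Then $h$ is constant on each $A_i$, because of the parallel edges. Choose a centroid, that is, a node $t$ such that each component of $T-t$ receives at most $m$ of the $2m$ sets $A_i$. Suppose that $a$ of these sets are placed at $t$. They contribute $am$ to the load of $t$, so we are done if $a\geq m$.

Let $a<m$, and let $s_1,s_2,\ldots$ be the numbers of sets $A_i$ in the components of $T-t$. These numbers are at most $m$ and add up to $2m-a$. By convexity, $\sum_j s_j^2\leq m^2+(m-a)^2$. Hence the number of edges $x_ix_{i'}$ whose route has $t$ as an interior node is
\[
\frac12\Bigl((2m-a)^2-\sum_j s_j^2\Bigr)\geq m(m-a).
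\]
So the load of $t$ is at least $am+m(m-a)=m^2$.

Now suppose that $G_2$ has a placement of load at most $5$. Then $h$ is constant on each of the five sets $A_1,\ldots,A_4,\{z\}$, and any two of these sets are joined by exactly one edge. Choose $t$ so that each component of $T-t$ receives at most two of them. No component receives exactly two, since the link joining it to $t$ would have load $6$. So if $a$ of the five sets are placed at $t$, the load of $t$ is at least $2a-1+\binom{5-a}{2}$. For $a=0,\ldots,5$ this equals $9,7,6,6,7,9$, a contradiction.
\qed
\end{proof}

The same bounds hold for the simple graph obtained by subdividing each of the parallel edges once. The screewidth does not decrease, by Lemma~\ref{lem:refine} below. The divisor $D_0$ still has positive rank: it encloses $A_i$ together with its subdivision vertices, and once every vertex of $A_i$ holds a chip, each of these subdivision vertices is enclosed on its own.

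Adding chips preserves positive rank. So for every $k\geq5$ there is an input to Theorem~\ref{thm:main} on which every placement has load at least $\lfloor(k+1)/3\rfloor^2$. Our bound on the load is therefore within a factor $9/2+o(1)$ of the truth; we have not determined the best constant. The bound on the width is exact, since $K_{k+1}$ has treewidth $k$, and $k$ chips on one of its vertices form a divisor of positive rank.

\section{Other notions of gonality}
\label{section:other}

\subsection{Stable divisorial gonality}

The least divisorial gonality of a subdivision of $G$ is called its \emph{stable divisorial gonality}. More generally, a \emph{refinement} of $G$ arises by repeatedly subdividing edges and attaching leaves. For the load alone, invariance under subdivision was already shown in~\cite{Cenek}.

\begin{lemma}\label{lem:refine}
Let $H$ be a refinement of $G$. Restricting a placement of $H$ to $V(G)$ does not increase its load. An anchored tree decomposition of $H$ can be turned in polynomial time into one of $G$, without increasing the width or the load.
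\end{lemma}
\begin{proof}
Each edge $uv$ of $G$ corresponds to a path $P$ from $u$ to $v$ in $H$, and different paths share no edges or interior vertices. The routes of the edges of $P$ form a walk from $h(u)$ to $h(v)$, which contains the route of $uv$. So every link on the route of $uv$ lies on the route of an edge of $P$. Every interior node of the route of $uv$ is interior to the route of an edge of $P$, or is the image of an interior vertex of $P$. Hence no load increases.

In the bags, replace the interior vertices of each such path by one fixed end of that path, and delete all other vertices that are not in $G$. This amounts to contracting edges and deleting vertices of $H$, so it gives a tree decomposition of $G$. Every vertex of $G$ stays in the bags that contained it.
\qed
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}
A graph $G$ of stable divisorial gonality $k$ has an anchored tree decomposition of width at most $k$ and load at most $\binom{k+1}{2}$. It can be computed in polynomial time from a subdivision of $G$ with a positive rank effective divisor of degree $k$.
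\end{corollary}

\subsection{Stable gonality}

The \emph{stable gonality} $\sgon(G)$ is the least degree of a finite harmonic morphism from a refinement of $G$ to a tree~\cite{CKK}. We only need that such a morphism of degree $k$ sends edges to links, and has at most $k$ vertices over each node and at most $k$ edges over each link~\cite[Section 5.2]{BDGS}. It is thus a placement of load at most $k$, and Lemma~\ref{lem:refine} gives $\scw(G)\leq\sgon(G)$ for graphs with at least one edge. In the language of tree partitions, this was observed in~\cite{BCW}.

So for morphisms the load is linear in the degree, while for divisors it can be quadratic. In particular, Theorem~\ref{thm:lower} gives $\sgon(G_m)\geq m^2$, although $\dgon(G_m)\leq3m-1$.

\subsection{Scramble number}

A \emph{scramble} is a nonempty family of connected vertex sets, called \emph{eggs}. Its \emph{order} is the minimum of two numbers. The first is the least size of a set meeting all eggs. The second is the least value of $d(A)$ over all $A$ such that both $A$ and $V\setminus A$ contain an egg, or $\infty$ if there is no such $A$. The \emph{scramble number} $\sn(G)$ is the largest order of a scramble. It is at most $\dgon(G)$ and invariant under subdivision~\cite{Harp}, so it is also at most the stable divisorial gonality.

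We show that a quadratic bound on the load, without the bound on the width, already follows from a bound on the scramble number. The recursion follows the pattern of the treewidth approximation of Robertson and Seymour~\cite{RS13}, with edge cuts in place of vertex separators. The set $Y$ in the next lemma is used only in the analysis, so we never have to compute it.

\begin{lemma}\label{lem:centre}
Let $\sn(G)\leq k$, and let $w\in\ZZ^V$ be nonnegative and nonzero. Call $A\subseteq V$ \emph{light} if $d(A)\leq k$ and $w(A)\leq w(V)/2$. There is a set $Y$ of at most $k$ vertices such that every connected set disjoint from $Y$ is contained in a light set.
\end{lemma}
\begin{proof}
Take as eggs all connected sets that are not contained in a light set; $V$ is one of them. If $d(A)\leq k$, then $A$ or $V\setminus A$ is light and so contains no egg. As the order of this scramble is at most $k$, some set $Y$ of at most $k$ vertices meets all eggs.
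\qed
\end{proof}

\begin{theorem}\label{thm:scramble}
Given only the graph $G$, one can compute in polynomial time an integer $k\leq\sn(G)$ and a placement of $G$ of load at most $2k(k+1)$, in which every link has load at most $2k$.
\end{theorem}
\begin{proof}
For each $k\in\{1,\ldots,n\}$, we describe a polynomial time procedure that returns a placement with all link loads at most $2k$. We then show that its load is at most $2k(k+1)$ if $\sn(G)\leq k$. Since $1\leq\sn(G)\leq n$, it suffices to output the first $k$ for which this bound on the load is met.

We grow a rooted tree. Each node carries a nonempty set $R$ with $d(R)\leq2k$, consisting of the vertices to be placed at or below it. At the root, $R=V$. Consider a node with set $R$, and call $A$ \emph{small} if $A\subsetneq R$ and $d(A)\leq2k$. For nonempty $S\subseteq R$, we can find a small set containing $S$, or decide that there is none, by computing a minimum cut between $S$ and $(V\setminus R)\cup\{u\}$ for each $u\in R\setminus S$.

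Let $Z$ be the set of vertices of $R$ that lie in no small set. We place $Z$ at the current node. We maintain a partition of $R\setminus Z$ into connected \emph{parts}, each contained in a small set. To start, cover $R\setminus Z$ by at most $n$ small sets, assign each vertex to the first set containing it, and split the resulting classes into components. At most $2kn$ edges then join different parts. We apply the following steps as long as possible.
\begin{itemize}
\item[I.] If two parts are joined by an edge and their union lies in a small set, merge them.
\item[II.] If a part $P$ has $d(P)>2k$, take a small set $A\supseteq P$, and note that $A\cap Z=\emptyset$. Replace $P$ by $A$, remove $A$ from the other parts, and split all parts into components.
\end{itemize}
Both steps reduce the number of edges joining different parts. This is clear for step I. For step II, put $S=A\setminus P$. From $d(P)>d(A)$ we get $e(P,S)>e(S,V\setminus A)$. The edges between $P$ and $S$ are no longer counted, and only edges between $S$ and $V\setminus A$ can be newly counted. So we stop after at most $2kn$ steps. Each final part is a small set, and we create a child for it. The sets at the nodes are distinct and form a laminar family, so the tree has fewer than $2n$ nodes. Every link has load at most $2k$.

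Now assume that $\sn(G)\leq k$, and consider a node with set $R$. If $R=V$, let $w=\one_V$. Otherwise, let $w(v)=e(v,V\setminus R)$ for $v\in R$ and $w(v)=0$ for $v\notin R$; then $0<w(V)=d(R)\leq2k$. If $A$ is light, then $A\cap R$ is small. Indeed, $R\not\subseteq A$ because $w(A)<w(V)=w(R)$, and
\[
d(A\cap R)\leq d(A)+e(A\cap R,V\setminus R)\leq k+d(R)/2\leq2k.
\]
Take $Y$ as in Lemma~\ref{lem:centre}. Then every connected subset of $R\setminus Y$ lies in a small set. Applied to single vertices, this gives $Z\subseteq Y$. Applied to the union of two adjacent parts, it shows that one of the two meets $Y$, since step I is no longer possible. At most $k-|Z|$ parts meet $Y$, and at most $2k$ edges leave each of them. So the load of the node is at most
\[
|Z|+2k(k-|Z|)+d(R)\leq2k^2+2k,
\]
which completes the proof.
\qed
\end{proof}

With the inequality $\sn(G)\leq\scw(G)$ from~\cite{Cenek}, we obtain
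\[
\sn(G)\leq\scw(G)\leq2\sn(G)\bigl(\sn(G)+1\bigr).
\]
The graphs $G_m$ show that the exponent $2$ cannot be improved.

We end with an algorithmic consequence. Gijswijt, Smit and van der Wegen~\cite{GSW} asked for problems that are intractable for treewidth but tractable for gonality. Bodlaender, Cornelissen and van der Wegen~\cite{BCW} found such problems for stable gonality. Two of them are as follows, with all integers given in unary.

In \textsc{Outdegree Restricted Orientation}, the edges have positive integer weights, and we ask for an orientation in which the weight leaving each vertex lies in a prescribed interval. The parameters of a weighted graph are those of the multigraph in which an edge of weight $w$ is replaced by $w$ parallel edges. In \textsc{Capacitated Dominating Set}, we ask for a vertex set of given maximum size such that every other vertex can be assigned to a neighbour in the set, without exceeding given vertex capacities. Both problems are $\mathrm{W}[1]$-hard for treewidth; see~\cite{BCW} and the references there.

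A \emph{tree partition} is a placement in which every route has at most one link. Its \emph{width} is the largest number of vertices at one node, and its \emph{breadth} is its load, counting edges by weight. It is proved in~\cite{BCW} that the first problem is fixed parameter tractable in the breadth of a given tree partition, and the second in the width of a given tree partition.

\begin{corollary}
\textsc{Outdegree Restricted Orientation} and \textsc{Capacitated Dominating Set} are fixed parameter tractable when parameterized by scramble number, by stable divisorial gonality, or by divisorial gonality. No divisor has to be supplied.
\end{corollary}
\begin{proof}
It suffices to treat the scramble number, which is the smallest of the three parameters. Theorem~\ref{thm:scramble} gives a placement of load $\ell\leq2\sn(G)(\sn(G)+1)$. As in~\cite{BCW}, subdivide each edge once for every interior node of its route, and place the new vertices at these nodes. This gives a tree partition of breadth at most $\ell$ of a subdivision of $G$.

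For the orientation problem, let all pieces of an edge of weight $w$ keep the weight $w$, and give its subdivision vertices the interval $\{w\}$. This forces the pieces to be oriented consistently, so the new instance is equivalent to the old one, and the algorithm of~\cite{BCW} applies.

For the domination problem, we use two results of Bodlaender, Groenland and Jacob~\cite{BGJ}. The least width $\tau$ of a tree partition of $G$ is bounded by a polynomial in the least width of a tree partition of a subdivision of $G$, and a tree partition of $G$ of width $O(\tau^7)$ can be found in polynomial time. So we can find a tree partition of $G$ of width polynomial in $\ell$, and again apply~\cite{BCW}.
\qed
\end{proof}

\end{document}
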